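\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\ff}{\varphi}
\newcommand{\Uh}{U_h(\g)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sch}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Invariant quantization in one and several parameters\\
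on affine varieties and smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple group with Lie algebra $\g$. Suppose that $G$ is algebraic
and acts on a smooth affine variety $M$, or that $G$ is compact and acts on a
smooth manifold $M$. We prove that every Poisson bracket on $M$ for which the
action is Poisson has a quantization invariant under the quantum group $\Uh$.
Nothing is assumed about orbits or stabilizers. We also classify these
quantizations, in any number of parameters.

These results follow from a theorem on an arbitrary finite dimensional Lie
bialgebra $\g$ acting on the function algebra $A$. If $H^2(\g,A)=0$, every
Poisson action can be quantized. If also $H^1(\g,A)=0$, quantization is a
bijection on equivalence classes. We show that the existence statement is
false without a hypothesis: a Hamiltonian action of a Lie algebra of dimension
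$19$ on a domain in $\R^8$ has no quantization, even if the action itself is
allowed to be deformed.
\end{abstract}

\section{Introduction}

In deformation quantization the function algebra $A$ on a Poisson manifold $M$
receives a new associative product whose commutator begins with the Poisson
bracket. By Kontsevich's theorem \cite{Ko} such products always exist, and they
are classified by formal Poisson brackets. If the classical system has a
symmetry, one wants the quantum system to keep it. When the symmetry is a
Poisson action of a Poisson--Lie group $G$, the group has to be deformed
together with $M$. The natural requirement is then that the new product be
invariant under the quantum group $\Uh$.

Let $\g$ be simple, let $r\in\wedge^2\g$ be the classical $r$-matrix of $\Uh$,
and put $\ff=\sch{r,r}$. Denote by $r_M$ and $\ff_M$ the corresponding
polyvector fields on $M$. Donin, Gurevich and Shnider \cite{DGS} showed that
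the bracket of a $\Uh$ invariant quantization must have the form
\begin{equation}\label{nec}
f-r_M,\qquad\text{where $f$ is $G$ invariant and }\ \sch{f,f}=-\ff_M .
\end{equation}
For $M$ a semisimple coadjoint orbit they quantized almost all such brackets.
For some orbits they also quantized, in two parameters, the pencil spanned by
such a bracket and the Kirillov--Kostant--Souriau bracket.

Donin \cite{Do} completed the picture for semisimple orbits: all brackets
(\ref{nec}) and all such pencils can be quantized, and the quantizations
correspond to formal paths in the variety of brackets. Quotients by reductive
subgroups of maximal rank were studied in \cite{DO}, and further constructions
for homogeneous spaces are given in \cite{EEM,Ho}. For free actions the
existence of quantization was conjectured by Enriquez and Etingof \cite{EE1},
and Halbout \cite{Ha2} proved it for coboundary Lie bialgebras. For the zero
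cobracket there is Dolgushev's equivariant formality theorem \cite{Dol}. Thus
the general results known to us require a special homogeneous space, a free
action, or an undeformed group. The question of which Poisson homogeneous
spaces can be quantized was left open by Etingof and Kazhdan in \cite{EK2}.

In this paper we remove these restrictions. We prove that \emph{the necessary
condition (\ref{nec}) is sufficient on every smooth affine $G$-variety and,
for compact $G$, on every smooth $G$-manifold.} Moreover, the invariant
quantizations in any number of parameters are classified by the formal
solutions of (\ref{nec}). In particular, every affine Poisson homogeneous space
of a simple group can be quantized, and so can every quasi-Poisson manifold
\cite{AKM} of a compact simple group.

The obstruction method of \cite{DGS,Do} depends on the vanishing of a Poisson
cohomology group, which cannot be expected on a general $M$. Our method is to
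move all obstructions into the cohomology of $\g$ with coefficients in $A$.
This cohomology does not depend on the brackets, and for semisimple groups it
vanishes in degrees one and two. The paper is arranged as follows.

In Section 2 we give the definitions for an arbitrary Lie bialgebra and state
the two deep results on which we rely. These are the Etingof--Kazhdan
quantization of Lie bialgebras and Tamarkin's form of the formality theorem.

In Section 3 we show that Poisson actions and their quantizations are objects
of one kind. Both are morphisms from $\g$ to a certain Lie bialgebra, which is
built from polyvector fields in the first case and from polydifferential
operators in the second.

In Section 4 we transport such morphisms by the formality map. This creates a
curvature term in $\wedge^2\g^*\ot A$, and we show how to remove it.

In Section 5 we prove the general existence and classification theorem
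(Theorem \ref{main}) and deduce the results for simple groups (Theorem
\ref{simple}).

In Section 6 we disprove the statement obtained from Theorem \ref{main} by
omitting its hypothesis. The counterexample of \cite{EK2} involves an infinite
dimensional group. Ours involves a finite dimensional Lie algebra, and it
excludes all deformations of the action as well.

We add two remarks on the sources and the scope of the method.

{\it Remark 1}. \v Severa \cite{Se} described actions up to homotopy by
Maurer--Cartan elements and quantized them, up to homotopy, for the zero
cobracket. He also discussed the extension of these notions to Lie bialgebras.
Section 4 follows his point of view; for obstructions in the case of the zero
cobracket see also \cite{Sh}. The idea of dequantizing a morphism from a
quantum group to a bar construction appears in Halbout's work \cite{Ha1,Ha2}.
In derived geometry, Poisson actions are shifted coisotropic structures
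\cite{Sa}, and formality is used there to obtain curved quantizations defined
up to homotopy \cite{Pr}. Here we obtain associative products with strict Hopf
algebra actions.

{\it Remark 2}. We do not treat sheaves of algebras on varieties which are not
affine. The example of Section 6 is smooth and not algebraic, and its Lie
algebra is not semisimple. We do not know whether there are such examples among
algebraic or transitive actions.

\section{Poisson actions and invariant quantizations}

The ground field is $\C$. Let $R=\C[[t_1,\dots,t_k]]$, with maximal ideal $\m$.
For a vector space $X$ put $X_R=X[[t_1,\dots,t_k]]$, degree by degree if $X$ is
graded. Maps between such modules are $R$-linear and tensor products are
completed. In graded spaces the usual sign rule is understood.

Throughout, $A$ is the algebra of regular functions on a smooth affine variety,
the algebra of complex-valued smooth functions on a manifold, or an algebra of
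formal power series in finitely many variables. Its multiplication is denoted
by $\mu_0$. For $n\ge-1$ let $\T^n$ be the space of $(n+1)$-vector fields. Let
$\D^n$ be the space of polydifferential operators $A^{\ot(n+1)}\to A$ which
vanish whenever one of the arguments is $1$. Thus $\T^{-1}=\D^{-1}=A$. We
identify a bivector $v\wedge w$ with the bracket
$(a,b)\mapsto v(a)w(b)-w(a)v(b)$.

Fix a finite dimensional Lie algebra $\g$ and a homomorphism $\rho:\g\to\T^0$.
Fix also a cobracket
$$\delta:\g_R\to\m\,(\wedge^2\g)_R,\qquad \delta(x)=x'\ot x''
\quad\text{(summation implicit)},$$
which makes $\g_R$ a Lie bialgebra. The main example is $R=\C[[h]]$ and
$\delta=h\delta_0$, where $(\g,\delta_0)$ is an ordinary Lie bialgebra.

\begin{defn}
A {\it Poisson action} is a pair $(\pi,\sigma)$, where $\pi\in\m\T^1_R$ is a
Poisson bracket and $\sigma:\g_R\to\T^0_R$ is a Lie algebra homomorphism
congruent to $\rho$ modulo $\m$, such that
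\begin{equation}\label{pa}
\sigma(x)\pi(a,b)-\pi(\sigma(x)a,b)-\pi(a,\sigma(x)b)
=(\sigma(x')a)(\sigma(x'')b).
\end{equation}
Two Poisson actions are {\it equivalent} if they are conjugate under the group
$\exp(\m\T^0_R)$.
\end{defn}

An ordinary Poisson action of $(\g,\delta_0)$ with bracket $\pi_0$ gives the
pair $(h\pi_0,\rho)$.

By an {\it operation} on a Lie bialgebra $\fa$ we mean a map
$\fa^{\ot p}\to\fa^{\ot q}$ composed of brackets, cobrackets and permutations.
By the cocycle identity, any operation is a linear combination of operations
which have the same number of cobrackets and apply all of them before any
bracket. We call this the {\it normal form}.

\begin{propn}[\cite{EK1}; for c) see also \cite{EE2}]\label{EK}
There are universal series of operations which make the symmetric algebra
$S(\fa)$ of a differential graded Lie bialgebra $\fa$ into a differential
graded bialgebra $Q(\fa)$, whenever they converge. On a given argument there
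are finitely many terms with a given number of cobrackets. The following
properties hold.

a) The terms without cobrackets give the bialgebra $U(\fa)$, identified with
$S(\fa)$ by symmetrization.

b) For $x\in\fa$ one has $\Delta x-\Delta^{op}x=\delta(x)$ up to terms with at
least two cobrackets.

c) The functor $Q$ is an equivalence from topologically free Lie bialgebras
over $\C[[h]]$ with cobracket divisible by $h$ to quantized universal
enveloping algebras.
\end{propn}

The series converge if the cobracket vanishes modulo $\m$. By the normal form,
they also converge if $\fa$ is conilpotent as a Lie coalgebra. A morphism
$\psi$ of Lie bialgebras gives the morphism $Q(\psi)=S(\psi)$. A derivation $X$
of the bracket and the cobracket extends to a derivation $\widetilde X$ of
$Q(\fa)$, acting on $S(\fa)$ by the Leibniz rule.

Reversing all arrows in a system of such formulas gives another one, after a
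natural change of the identification with $S(\fa)$ which restores a). Property
c) holds for every such system \cite{EE2}. We fix the reversed Etingof--Kazhdan
system, because Proposition \ref{deq} below is obtained by dualizing a
statement about free algebras.

Put $U=Q(\g_R)$, with counit $\varepsilon$. For $\delta=h\delta_0$ this is a
quantization of $(\g,\delta_0)$.

\begin{defn}\label{dq}
An {\it invariant quantization} is a pair $(\mu,\nu)$. Here
$\mu\in\mu_0+\m\D^1_R$ is an associative product on $A_R$, and $\nu$ is an
action of the algebra $U$ on $A_R$ such that
$\nu(u)-\varepsilon(u)\in\D^0_R$, $\nu\equiv\rho$ modulo $\m$ on $\g$, and
\begin{equation}\label{inv}
\nu(u)\,\mu=\mu\,(\nu\ot\nu)(\Delta u),\qquad u\in U.
\end{equation}
Two quantizations are {\it equivalent} if they are conjugate under the group
$1+\m\D^0_R$.
\end{defn}

For a graded space $V$ let $T^c(V)$ be the tensor coalgebra and $L(V)$ the
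cofree conilpotent Lie coalgebra. The latter is the quotient of the
augmentation ideal of $T^c(V)$ by shuffle products, with cobracket
$\Delta-\Delta^{op}$. Denote the projections by $P:T^c(V)\to V$ and
$p:L(V)\to V$. The space $V$ is the space of primitive elements of $T^c(V)$ and
the kernel of the cobracket of $L(V)$.

The coalgebra $T^c(\D)$ is a differential graded bialgebra (see
\cite[Section 3]{CV}). Its product has the components
$P(1\cdot v)=P(v\cdot1)=v$ and
$$P\big(v\cdot(v_1|\dots|v_q)\big)=v\{v_1,\dots,v_q\},$$
and no others. The right side is the signed sum of all insertions of
$v_1,\dots,v_q$, in this order, into the arguments of $v$. The same formulas
make sense for operators which do not vanish on constants, and the differential
is the commutator with $\mu_0$.

\begin{propn}[\cite{Ta}, \cite{Hi}, \cite{GH}]\label{deq}
The Lie coalgebra $L(\D)$ has a structure of a differential graded Lie
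bialgebra, given by universal formulas in the insertions and the cup product,
and there is an isomorphism of differential graded bialgebras
$Q(L(\D))\cong T^c(\D)$ which is the identity on $\D$.
\end{propn}

We identify these two bialgebras. On $\D\subset L(\D)$ the differential $d$ and
the bracket are those of Hochschild and Gerstenhaber.

The Lie coalgebra $L(\T)$ is a differential graded Lie bialgebra too. Here
$p[u,u']$ is the Schouten bracket of $pu$ and $pu'$. The map $pd$ is the
exterior product on words of length two and vanishes on other words.

A {\it $G_\infty$-morphism} $\Psi$ from $\T$ to $\D$ is an $L_\infty$-morphism
$(\Psi_n)$ from $L(\T)$ to $L(\D)$ such that the corresponding map
$S(L(\T)[1])\to S(L(\D)[1])$ commutes with the cobrackets. Its linear part is
the restriction of $\Psi_1$ to $\T$, a map $\T\to\D$.

\begin{propn}[\cite{Ta}, \cite{Hi}, \cite{GH}, \cite{DTT}, \cite{CV}]\label{form}
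There is a $G_\infty$-morphism $\Psi$ from $\T$ to $\D$ whose linear part
induces the Hochschild--Kostant--Rosenberg isomorphism $\T\cong H(\D)$.
\end{propn}

The local case is due to Tamarkin, manifolds are treated in \cite{GH}, and
algebraic varieties in \cite{DTT,CV}. The proofs apply to any structure on
$L(\D)$ which is given by universal formulas as above and induces the usual
operations on cohomology. Since we work over a field, the chains of
quasi-isomorphisms constructed there can be replaced by a single morphism. The
linear part of $\Psi$ is the identity on vector fields. It sends a bracket
$\pi$ to $\frac12\pi$ plus a Hochschild coboundary, which is symmetric.

\section{Pairs defined by actions and by quantizations}

Let $V$ be $\T$ or $\D$. Since $\delta\equiv0$ modulo $\m$, any linear map
$\sigma:\g_R\to V^0_R$ has a unique lift to a morphism of Lie coalgebras
$\psi_\sigma:\g_R\to L(V)_R$ with $p\psi_\sigma=\sigma$. It has the form
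\begin{equation}\label{lift}
\psi_\sigma(x)=\sigma(x)+\tfrac12\big(\sigma(x')\,|\,\sigma(x'')\big)+\cdots,
\end{equation}
where the words of length $n$ contain $n-1$ cobrackets.

\begin{defn}
A {\it $V$-pair} consists of an element $\gamma\in\m V^1_R$ and a degree zero
morphism of Lie bialgebras $\psi:\g_R\to L(V)_R$, congruent to $\rho$ modulo
$\m$, such that
\begin{equation}\label{pair}
d\gamma+\tfrac12[\gamma,\gamma]=0,\qquad (d+\ad\gamma)\,\psi=0 .
\end{equation}
Two pairs are {\it equivalent} if they are the values at $s=0$ and $s=1$ of a
family of pairs satisfying
\begin{equation}\label{gauge}
\dot\gamma=[\xi,\gamma]-d\xi,\qquad\dot\psi=[\xi,\psi]
\end{equation}
for some $\xi(s)\in\m V^0_R$. Here and below, families are polynomial in $s$
modulo each power of $\m$.
\end{defn}

\begin{propn}\label{pT}
The map $(\gamma,\psi)\mapsto(\gamma,p\psi)$ is a bijection from $\T$-pairs to
Poisson actions. It identifies the two equivalence relations.
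\end{propn}

\begin{proof}
Write $\gamma=\pi$ and $\psi=\psi_\sigma$. The first equation in (\ref{pair})
is the Jacobi identity for $\pi$. The map $(d+\ad\pi)\psi$ is a coderivation
along $\psi$, so it vanishes if and only if its projection does. By
(\ref{lift}) this projection is
$x\mapsto\frac12\sigma(x')\wedge\sigma(x'')+\sch{\pi,\sigma(x)}$, and its
vanishing is (\ref{pa}).

Put $e(x,y)=\psi[x,y]-[\psi x,\psi y]$, so that
$pe(x,y)=\sigma[x,y]-[\sigma x,\sigma y]$. Suppose $pe=0$ and $e\equiv0$ modulo
$\m^n$. By the cocycle identity the cobracket of $e(x,y)$ is a sum of terms
which contain both $e$ and $\delta$. Hence $e(x,y)$ lies in $\T_R$ modulo
$\m^{n+1}$, and therefore vanishes modulo $\m^{n+1}$. So $\psi$ preserves
brackets if and only if $\sigma$ does.

Finally, (\ref{gauge}) projects to $\dot\pi=\sch{\xi,\pi}$ and
$\dot\sigma=[\xi,\sigma]$. These equations describe conjugation by the solution
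of $\dot g=\xi g$, $g(0)=1$. Conversely, conjugation by $e^\xi$ is obtained
from a constant $\xi$.
\end{proof}

The analogous statement for $\D$ needs two lemmas on the functor $Q$. Put
$L=L(\D)$.

\begin{lemma}\label{full}
Every degree zero morphism of bialgebras $\phi:U\to Q(L)_R$ has the form
$S(\psi)$ for a unique morphism of Lie bialgebras $\psi:\g_R\to L_R$.
\end{lemma}

\begin{proof}
Uniqueness is clear. By (\ref{lift}), $P\psi_\sigma$ is $\sigma$ plus terms
which are multilinear in $\sigma$ and contain $\delta$. So successive
approximation gives a $\sigma$ with $P\psi_\sigma=P\phi$ on $\g_R$. Put
$\psi=\psi_\sigma$. We prove by induction on $n$ that, modulo $\m^n$, the map
$\psi$ preserves brackets and $\phi=S(\psi)$. For $n=0$ there is nothing to
prove. Assume the claim for $n$. All congruences below are modulo $\m^{n+1}$.

Let $\Theta$ be an operation with at least one cobracket, and write it in
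normal form. The map $\psi$ commutes with the cobrackets exactly, and these
produce a factor in $\m$. Hence $\Theta$ vanishes on tensor powers of $\g_R$
modulo $\m$, and it commutes with $\psi$ modulo $\m^{n+1}$.

By Proposition \ref{EK} a), the reduced coproduct
$\bar\Delta x=\Delta x-x\ot1-1\ot x$ of an element $x$ of a Lie bialgebra is a
series of such operations. Thus for $x\in\g_R$
$$\bar\Delta\psi(x)\equiv S(\psi)^{\ot2}\bar\Delta x\equiv
\phi^{\ot2}\bar\Delta x=\bar\Delta\phi(x).$$
So $\phi(x)-\psi(x)$ is primitive modulo $\m^{n+1}$. It is annihilated by $P$,
whence $\phi(x)\equiv\psi(x)$.

Similarly, $xy-yx=[x,y]+\Theta(x,y)$, where $\Theta$ is a series of operations
with cobrackets. Applying $\phi$ we get
$$[\psi x,\psi y]+\Theta(\psi x,\psi y)\equiv\phi(xy-yx)\equiv
\psi[x,y]+S(\psi)\Theta(x,y).$$
The terms with $\Theta$ cancel, so $\psi$ preserves brackets modulo $\m^{n+1}$.
Now $S(\psi)$ and $\phi$ are algebra morphisms modulo $\m^{n+1}$ which agree on
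$\g$. Since $\g$ generates $U/\m^{n+1}U$, they coincide.
\end{proof}

\begin{lemma}\label{inner}
Let $\psi:\g_R\to L_R$ be a morphism of Lie bialgebras and let $v\in\D_R$ be
homogeneous. On the image of $S(\psi)$, the derivation $\widetilde{\ad v}$
coincides with the commutator with $v$ in $Q(L)_R$.
\end{lemma}

\begin{proof}
Let $\fa$ be the completed free product of the Lie algebra $\g_R$ and the free
Lie algebra on one generator $w$ of the same degree as $v$. Extend the
cobracket to $\fa$ as a cocycle with $\delta(w)=0$. Then $\psi$ extends to a
morphism of Lie bialgebras $\fa\to L_R$ with $w\mapsto v$. So it suffices to
prove the corresponding statement for $w$ on $Q(\fa)$.

Adjoin to $\fa$ an element $e$ of degree zero with $[e,\g]=0$, $[e,w]=w$ and
$\delta(e)=0$. We obtain a Lie bialgebra $\fa'\supset\fa$ whose cobracket
vanishes modulo $\m$. For $y=e,w$ consider two derivations of the algebra
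$Q(\fa')$: the derivation $N_y=\widetilde{\ad y}$ and the commutator $I_y$ with
$y$. By Proposition \ref{EK} a) they are congruent modulo $\m$.

The elements $e$ and $w$ generate a subalgebra with zero cobracket, so their
commutator in $Q(\fa')$ is $w$. Also $[X,I_y]=I_{X(y)}$ for any derivation $X$.
It follows that
$$[N_e,N_w]=N_w,\qquad [N_e,I_w]=[I_e,N_w]=[I_e,I_w]=I_w .$$
Hence $[N_e-I_e,\,N_w-I_w]=N_w-I_w$. Since $N_e-I_e$ vanishes modulo $\m$,
iteration shows that $N_w-I_w$ vanishes modulo every power of $\m$.
\end{proof}

The last argument is a variant of the one used for perfect subalgebras in
\cite[Proposition 5.5]{CV}, where it is attributed to Halbout.

\begin{propn}\label{pD}
The formulas $\mu=\mu_0+\gamma$ and $\nu=\varepsilon+PS(\psi)$ define a
bijection from $\D$-pairs to invariant quantizations. It identifies the two
equivalence relations.
\end{propn}

\begin{proof}
The first equation in (\ref{pair}) means that $\mu$ is associative. By Lemma
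\ref{full}, morphisms $\psi$ correspond to morphisms of bialgebras
$\phi=S(\psi):U\to T^c(\D)_R$.

The coalgebra $U$ is conilpotent modulo each power of $\m$. So degree zero
morphisms of coalgebras $\phi$ with $\phi(1)=1$ correspond to linear maps
$\tau=P\phi:U\to\D^0_R$ with $\tau(1)=0$, by the formula
$$\phi(u)=\varepsilon(u)+\sum_{n\ge1}\tau^{\ot n}\Delta^{(n)}u .$$
Multiplicativity of $\phi$ can be tested after applying $P$. An element
$v\in\D^0$ has only one argument, so $v\{v_1\}=vv_1$ and
$v\{v_1,\dots,v_q\}=0$ for $q\ge2$. Thus $\phi$ is multiplicative if and only
if
$$\tau(uu')=\tau(u)\varepsilon(u')+\varepsilon(u)\tau(u')+\tau(u)\tau(u'),$$
that is, if and only if $\nu=\varepsilon+\tau$ is an action. Clearly
$\nu\equiv\psi$ modulo $\m$ on $\g$.

The second equation in (\ref{pair}) is equivalent to
$(\widetilde d+\widetilde{\ad\gamma})\phi=0$. By Proposition \ref{deq} and
Lemma \ref{inner},
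$$(\widetilde d+\widetilde{\ad\gamma})\phi(u)=\mu\cdot\phi(u)-\phi(u)\cdot\mu .$$
This is a coderivation along $\phi$, so it vanishes if and only if its
projection does. The projection is
$$\mu(\tau(u)\ot1+1\ot\tau(u))+\mu(\tau\ot\tau)(\Delta u)-\tau(u)\mu
=\mu(\nu\ot\nu)(\Delta u)-\nu(u)\mu .$$
So we obtain exactly condition (\ref{inv}).

Let a family of pairs satisfy (\ref{gauge}). Then $\dot\mu=[\xi,\mu]$. Lemma
\ref{inner}, applied for each value of $s$, gives
$\dot\phi=\xi\cdot\phi-\phi\cdot\xi$. Applying $P$ we get
$\dot\nu=\xi\nu-\nu\xi$. Thus the quantizations at the two ends are conjugate
by $g(1)$, where $\dot g=\xi g$ and $g(0)=1$. Conversely, every element of
$1+\m\D^0_R$ is an exponential $e^\xi$. The solution of (\ref{gauge}) with this
constant $\xi$ consists of pairs, because $\ad\xi$ is a derivation of the Lie
bialgebra $L_R$.
\end{proof}

\section{Maurer--Cartan elements and cohomologies of $\g$}

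Since $\Psi$ is not a strict morphism, it does not take pairs to pairs. We
therefore enlarge the set of pairs.

Let $C=\wedge\g_R$ be the standard chain complex, with $\wedge^j$ in degree
$-j$. It is a differential graded cocommutative coalgebra, and $\delta$ makes
it a Gerstenhaber coalgebra. The cobracket of $C$ is dual to the Schouten
bracket on $\wedge\g_R^*$. For $V=\T,\D$ put
$$K(V)=\Hom_R(C,V_R)=\wedge\g^*\ot V_R .$$
An element $\alpha\in K(V)$ of degree one has a unique lift to a morphism of
Lie coalgebras $\Gamma_\alpha:C[-1]\to L(V)_R$ with $p\Gamma_\alpha=\alpha$.
Regard $\Gamma_\alpha$ as an element of the differential graded Lie algebra
$\Hom_R(C,L(V)_R)$, and put
$$\mathcal M(\alpha)=p\big(d\Gamma_\alpha+\tfrac12[\Gamma_\alpha,\Gamma_\alpha]\big),
\qquad
\Psi_*(\alpha)=\sum_{n\ge1}\frac1{n!}\,p\Psi_n(\Gamma_\alpha,\dots,\Gamma_\alpha),$$
the second formula being for $V=\T$.

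The Taylor coefficients $\ell_n$ of $\mathcal M$ make $K(V)$ an
$L_\infty$-algebra, and those of $\Psi_*$ form an $L_\infty$-morphism
$K(\T)\to K(\D)$. Moreover, $\mathcal M(\alpha)=0$ if and only if
$d\Gamma_\alpha+\frac12[\Gamma_\alpha,\Gamma_\alpha]=0$. This is the standard
convolution construction \cite{DHR,RW} for the Gerstenhaber operad. Indeed,
$\exp\Gamma_\alpha$ is the morphism of Gerstenhaber coalgebras from $C$ to the
completion of $S(L(V)[1])$ cogenerated by $\alpha$. The equation
$\mathcal M(\alpha)=0$ says that it commutes with the differentials, and
$\Psi_*$ is composition with $\Psi$. Each Taylor coefficient is a finite sum,
so $C$ need not be conilpotent.

We shall use three properties, which follow at once from the formulas.

(i) Modulo $\m$ we have $\Gamma_\alpha=\alpha$. Hence $K(V)/\m K(V)$ is the
differential graded Lie algebra $\wedge\g^*\ot V$.

(ii) The subspace $\wedge\g^*\ot V_R^{\ge0}$ is closed under all $\ell_n$,
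because the bracket and the differential of $L(V)$ do not lower degrees.

(iii) Put $F_n=\sum_{i+j\ge n}\m^i\wedge^j\!\g^*\ot V_R$. The operations
$\ell_n$ and the morphism $\Psi_*$ respect this complete filtration, since each
use of $\delta$ lowers $j$ by one and raises $i$ by one.

A {\it Maurer--Cartan element} is a solution $\alpha\in F_1$ of
$\mathcal M(\alpha)=0$. It has three components,
$$\alpha=\gamma+\sigma+c,\qquad \gamma\in\m V^1_R,\quad
\sigma\in\g^*\ot V^0_R,\quad c\in\wedge^2\g^*\ot A_R .$$
Let $\Omega=\C[s,ds]$ be the de Rham algebra of the line. A {\it homotopy} is a
Maurer--Cartan element of $F_1\widehat\ot\,\Omega$, and it joins its values at
$s=0$ and $s=1$. This defines an equivalence relation \cite{DR}.

The differential of $V$ vanishes on $A$. So, by (i), $\sigma$ is constant
modulo $\m$ along a homotopy. From now on we consider only elements with
$\sigma\equiv\rho$ modulo $\m$, and we denote the set of their homotopy classes
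by $MC(V)$.

\begin{propn}\label{GM}
The morphism $\Psi_*$ induces a bijection $MC(\T)\to MC(\D)$.
\end{propn}

\begin{proof}
We use the following theorem \cite[Theorem 1.1]{DR}. Suppose that a filtered
$L_\infty$-morphism of complete filtered $L_\infty$-algebras $F_1\to F_1'$ has
a linear part which is a quasi-isomorphism $F_n\to F_n'$ for all $n\ge1$. Then
it induces a bijection on homotopy classes of Maurer--Cartan elements.

The linear part of $\Psi$ is a homotopy equivalence of complexes over $\C$.
Hence it induces a quasi-isomorphism $\m^i\T_R\to\m^i\D_R$ for each $i$. Each
$F_n$ has a finite filtration by the degree in $\g^*$, whose quotients are
finite sums of such complexes. So the theorem applies. Modulo $\m$, the
component of $\Psi_*(\alpha)$ in $\g^*\ot\D^0$ is $\Psi_1\sigma=\sigma$. Thus
the bijection respects the condition $\sigma\equiv\rho$.
\end{proof}

Call a Maurer--Cartan element or a homotopy {\it strict} if its component with
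values in $A=V^{-1}$ is zero.

\begin{lemma}\label{str}
The strict Maurer--Cartan elements are the $V$-pairs. Two pairs are equivalent
if and only if they are joined by a strict homotopy.
\end{lemma}

\begin{proof}
If $\alpha=\gamma+\sigma$, then $\Gamma_\alpha=\gamma+\psi_\sigma$. The
equation $d\Gamma_\alpha+\frac12[\Gamma_\alpha,\Gamma_\alpha]=0$ has components
on $\wedge^0\g$, $\wedge^1\g$ and $\wedge^2\g$. The first two are (\ref{pair}),
and the third says that $\psi_\sigma$ preserves brackets.

A strict homotopy has the form $\gamma(s)+\sigma(s)+\xi(s)\,ds$ with
$\xi(s)\in\m V^0_R$, and its lift is $\gamma(s)+\psi_{\sigma(s)}+\xi(s)\,ds$.
The terms with $ds$ in the same equation give (\ref{gauge}), up to the sign of
$\xi$.
\end{proof}

We regard $A$ as a $\g$-module by means of $\rho$.

\begin{propn}\label{rect}
a) If $H^2(\g,A)=0$, every Maurer--Cartan element is homotopic to a strict one
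with the same component $\gamma$.

b) If $H^1(\g,A)=0$, any two homotopic strict elements are joined by a strict
homotopy.
\end{propn}

\begin{proof}
We prove both parts at once. In case a) put $\Lambda=J=\C$, and let $\alpha$ be
the given element. In case b) put $\Lambda=\Omega$, let $J$ be the ideal of
forms whose restrictions to $s=0$ and $s=1$ vanish, and let $\alpha$ be a
homotopy joining the given elements.

The cohomology of $J$ is one dimensional. It lies in degree $0$ in case a) and
in degree $1$ in case b). So in both cases the complex
$E=C^\bullet(\g,A)\ot J$, with total differential $D$, has $H^2(E)=0$. We
regard $E^n_R$ as a subspace of degree $n-1$ in $K(V)\widehat\ot\Lambda$. The
component $c(\alpha)$ of $\alpha$ with values in $A$ belongs to $E^2_R$, and
$\alpha\equiv\rho+c(\alpha)$ modulo $\m$.

First we claim that, for $n\ge0$,
\begin{equation}\label{cocy}
c(\alpha)\in\m^nE_R\quad\Longrightarrow\quad Dc(\alpha)\in\m^{n+1}E_R .
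\end{equation}
By (ii), every term in the $A$-component of $\mathcal M(\alpha)$ contains
$c(\alpha)$. Modulo $\m^{n+1}$, such a term can be computed in the Lie algebra
of (i). There the bracket of two elements with values in $A$ is zero, and the
differential twisted by $\rho$ acts on such elements as $D$. So this component
is $Dc(\alpha)$ modulo $\m^{n+1}$, which proves (\ref{cocy}).

Next, for $\beta\in E^1_R$ consider the gauge flow
$$\frac{d\alpha}{d\lambda}=\sum_{j\ge0}\frac1{j!}\,
\ell_{j+1}(\alpha,\dots,\alpha,\beta).$$
Each summand of $\beta$ either has positive degree in $\g^*$ or has the form
$a\,ds$ with $a$ a function. Since $ds^2=0$ and $\ell_1$ vanishes on $A_R$, the
flow can be integrated by successive approximation and stays in
$F_1\widehat\ot\Lambda$. It preserves the Maurer--Cartan equation. Denote its
value at $\lambda=1$ by $\beta\cdot\alpha$.

In case a) the flow is a homotopy. It does not change $\gamma$, because
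restriction to $\wedge^0\g$ commutes with all $\ell_n$ and annihilates $\beta$.
In case b) it does not change the values at $s=0$ and $s=1$, because $\beta$
vanishes there. In both cases $c(\beta\cdot\alpha)\in E^2_R$.

Let $\alpha(\lambda)$ be the flow for $\beta$. Computing in the Lie algebra of
(i) as above, we find $\alpha(\lambda)\equiv\alpha+\lambda D\beta$ modulo $\m$.
For $\beta'\in\m^nE^1_R$, the same computation shows that
$\alpha(\lambda)+\lambda D\beta'$ solves the equation for $\beta+\beta'$ modulo
$\m^{n+1}$, since every new term contains $\beta'$. Thus
\begin{equation}\label{var}
(\beta+\beta')\cdot\alpha\equiv\beta\cdot\alpha+D\beta'\pmod{\m^{n+1}}.
\end{equation}

Suppose that $c(\beta\cdot\alpha)\in\m^nE_R$; for $n=0$ take $\beta=0$. By
(\ref{cocy}), applied to $\beta\cdot\alpha$, and the vanishing of $H^2(E)$,
there is $\beta'\in\m^nE^1_R$ with $c(\beta\cdot\alpha)\equiv-D\beta'$ modulo
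$\m^{n+1}$. By (\ref{var}), $c((\beta+\beta')\cdot\alpha)\in\m^{n+1}E_R$. In
the limit we obtain $\beta$ with $c(\beta\cdot\alpha)=0$. Then
$\beta\cdot\alpha$ is the required element or homotopy.
\end{proof}

\section{Invariant quantizations in one and several parameters}

We first treat an arbitrary Lie bialgebra $\g_R$, in the notation of Section 2.

\begin{thm}\label{main}
a) Suppose $H^2(\g,A)=0$. Then for every Poisson action $(\pi,\sigma)$ there is
an invariant quantization $(\mu,\nu)$ such that
\begin{equation}\label{lead}
\mu(a,b)-\mu(b,a)\equiv\pi(a,b)\pmod{\m^2}.
\end{equation}

b) Suppose $H^1(\g,A)=H^2(\g,A)=0$. Then there is a bijection between the
equivalence classes of Poisson actions and the equivalence classes of invariant
quantizations, under which (\ref{lead}) holds.
\end{thm}

\begin{proof}
a) By Proposition \ref{pT} and Lemma \ref{str}, $\alpha=\pi+\sigma$ is a
Maurer--Cartan element of $K(\T)$. The component of $\Psi_*(\alpha)$ on
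$\wedge^0\g$ is
$$\gamma=\sum_{n\ge1}\frac1{n!}\,p\Psi_n(\pi,\dots,\pi).$$
By Proposition \ref{rect} a) and Lemma \ref{str}, $\Psi_*(\alpha)$ is homotopic
to a $\D$-pair with the same $\gamma$. Proposition \ref{pD} turns this pair
into an invariant quantization. Since $\gamma\equiv\Psi_1(\pi)$ modulo $\m^2$,
we have (\ref{lead}).

b) By Lemma \ref{str} and Proposition \ref{rect}, for both $V=\T$ and $V=\D$
the equivalence classes of $V$-pairs map bijectively onto $MC(V)$. It remains
to apply Propositions \ref{GM}, \ref{pT} and \ref{pD}. Both sides of
(\ref{lead}) are unchanged modulo $\m^2$ by equivalences.
\end{proof}

The proof shows that $\mu$ can be taken to be the product which the formality
morphism assigns to $\pi$, with no reference to the action.

We now turn to groups. Let $G$ be connected and semisimple, and assume one of
the following.

(A) $G$ is a complex algebraic group acting on a smooth affine variety $M$, and
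$A=\C[M]$.

(B) $G$ is a compact Lie group acting on a manifold $M$, and $A=C^\infty(M)$.
In this case $\g$ is the complexified Lie algebra of $G$.

\begin{lemma}\label{wh}
In cases (A) and (B) one has $H^1(\g,X)=H^2(\g,X)=0$ for $X=A$, $\T^0$ and
$\D^0$.
\end{lemma}

\begin{proof}
In case (A), $X$ is a union of finite dimensional modules, and Whitehead's
lemmas apply. In case (B), $X$ is a union of spaces $Y$ of smooth sections of
equivariant vector bundles. Averaging over $G$ gives $Y=Y^G\oplus Y'$. The
Casimir element is invertible on $Y'$, its inverse being given by integration
against the Green function of $G$. It acts by zero on cohomology, so
$H^i(\g,Y')=0$. Hence $H^i(\g,Y)=H^i(\g,\C)\ot Y^G$, which vanishes for
$i=1,2$.
\end{proof}

So in cases (A) and (B) both parts of Theorem \ref{main} hold for every
cobracket on $\g$.

Now let $\g$ be simple, and let $r\in\wedge^2\g$ be such that $\ff=\sch{r,r}$
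is invariant and nonzero. Let $\Uh$ be the algebra $U(\g)[[h]]$ with any
comultiplication $\Delta_h$ quantizing the cobracket $x\mapsto[r,\Delta x]$.
The Drinfeld--Jimbo quantum group is the main example. Take
$R=\C[[h,t_1,\dots,t_l]]$, $l\ge0$. As in \cite{DGS}, a {\it $\Uh$ invariant
product} is an associative product $\mu\in\mu_0+\m\D^1_R$ which satisfies
(\ref{inv}) for $\Delta_h$ and the undeformed action of $U(\g)$. Two such
products are equivalent if they are conjugate by a $G$ invariant element of
$1+\m\D^0_R$.

\begin{thm}\label{simple}
Let $\g$ be simple and assume (A) or (B). There is a bijection between the
equivalence classes of $\Uh$ invariant products $\mu$ and the solutions of
\begin{equation}\label{phi}
\sch{f,f}=-h^2\ff_M,\qquad f\in\m\,(\T^1)^G_R,
\end{equation}
modulo the group $\exp(\m\,(\T^0)^G_R)$. Under this bijection
$$\mu(a,b)-\mu(b,a)\equiv f(a,b)-h\,r_M(a,b)\pmod{\m^2}.$$
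\end{thm}

\begin{proof}
By Proposition \ref{EK} c), $\Uh\cong Q(\fa)$ for a Lie bialgebra $\fa$ over
$\C[[h]]$ with $\fa/h\fa=\g$, by an isomorphism which is the identity modulo
$h$. Since $H^2(\g,\g)=0$, we may assume that $\fa=\g[[h]]$ as a Lie algebra.
Since $H^1(\g,\wedge^2\g)=0$ and $(\wedge^2\g)^\g=0$, the cobracket is
$$\delta(x)=h[r_h,\Delta x],\qquad r_h\in r+h(\wedge^2\g)[[h]].$$
The co-Jacobi identity means that $\sch{r_h,r_h}$ is invariant. The space
$(\wedge^3\g)^\g$ is spanned by $\ff$, so $\sch{r_h,r_h}=\kappa^2\ff$ with
$\kappa\in1+h\C[[h]]$. Extend scalars to $R$ and apply Theorem \ref{main} b).

Let $X$ be $\T^0$ or $\D^0$. Since $H^1(\g,X)=0$, the usual induction on the
powers of $\m$ shows that any homomorphism $\g\to X_R$ congruent to $\rho$ is
conjugate to $\rho$ under $\exp(\m X_R)$. The stabilizer of $\rho$ in this
group is $\exp(\m X^G_R)$. For $X=\D^0$ this identifies the classes of
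invariant quantizations with the classes of $\Uh$ invariant products. For
$X=\T^0$ it identifies the classes of Poisson actions with the actions
$(\pi,\rho)$ modulo $\exp(\m(\T^0)^G_R)$.

For $\sigma=\rho$, condition (\ref{pa}) says that $\pi+h(r_h)_M$ is invariant.
Write this bivector as $\kappa f$. An invariant polyvector field has zero
Schouten bracket with $(r_h)_M$. Therefore
$$\sch{\pi,\pi}=\kappa^2\big(\sch{f,f}+h^2\ff_M\big),$$
and $\exp(\m(\T^0)^G_R)$ acts on $\pi$ through its action on $f$. Finally,
$\pi\equiv f-h\,r_M$ modulo $\m^2$.
\end{proof}

\begin{cor}\label{two}
Let $\g$ be simple and assume (A) or (B). Let $f$ be any invariant bracket on
$M$ with $\sch{f,f}=-\ff_M$.

a) There is a $\Uh$ invariant product $\mu_h$ with Poisson bracket $f-r_M$.

b) For any invariant Poisson bracket $v$ with $\sch{f,v}=0$, there is a $\Uh$
invariant product $\mu_{t,h}$ with commutator $h(f-r_M)+tv$ modulo $(t,h)^2$.
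The product $\mu_{t,0}$ is a $G$ invariant quantization of $v$.
\end{cor}

\begin{proof}
The bivectors $hf$ and $hf+tv$ satisfy (\ref{phi}).
\end{proof}

\begin{rem}
a) Suppose that $\Delta_h$ is obtained from Drinfeld's associator $\Phi_h$ by a
twist $F_h$. Then $\mu\mapsto\mu F_h$ turns $\Uh$ invariant products into $G$
invariant $\Phi_h$ associative products \cite[Section 2]{DGS}. So Corollary
\ref{two} a) also quantizes quasi-Poisson structures in the sense of
\cite{EE1}, without requiring the action to be free.

b) Let $M=G/H$, where $H$ is any reductive subgroup in case (A) and any closed
subgroup in case (B). Let $\mathfrak h\subset\g$ be the corresponding
subalgebra. The invariant brackets with $\sch{f,f}=-\ff_M$ form an affine
scheme in $(\wedge^2(\g/\mathfrak h))^H$. The one parameter quantizations are
classified by the formal paths in this scheme modulo
$\exp(h(\g/\mathfrak h)^H[[h]])$. For a Levi subgroup the last group is
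trivial, and we recover the one parameter classification of \cite{Do}.

c) Theorem \ref{main} also applies when $\g$ is not semisimple. If a simply
connected group acts freely and properly, then $H^i(\g,A)$ is the de Rham
cohomology along the orbits, which vanishes for $i=1,2$. So the theorem holds
for every Lie bialgebra structure, coboundary or not. If $A$ is the algebra of
functions on a formal homogeneous space with isotropy algebra $\mathfrak h$,
then $H^i(\g,A)=H^i(\mathfrak h,\C)$ by Shapiro's lemma. Hence every formal
Poisson homogeneous space with $H^2(\mathfrak h,\C)=0$ can be quantized.
\end{rem}

\section{A Poisson action without quantization}

In this section $R=\C[[h]]$ and $\delta=0$, so that $U=U(\g)[[h]]$. An
invariant quantization is then a product on which $\g$ acts by derivations
deforming the given action. We construct an action which forces two
incompatible relations between Casimir elements on two adjacent regions.

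Let $\fs=\fs_1\oplus\fs_2$ be the sum of two copies of $sl(2,\R)$, with
standard bases $E_i,H_i,F_i$ and Casimir elements
$C_i=H_i^2+2E_iF_i+2F_iE_i$. Let $W_i$, $i=1,2$, be the two dimensional
representation of $\fs_i$, and put $W_0=W_1\ot\fs_2$. Each $W_j$ has an
invariant symplectic form $\omega_j$. Let $\fn_j=W_j\oplus\R Z_j$ be the
Heisenberg algebra, with $[w,w']=\omega_j(w,w')Z_j$. Put
$$\g_\R=\fs\ltimes(\fn_0\oplus\fn_1\oplus\fn_2),\qquad\dim\g_\R=19,$$
and let $\g$ be the complexification.

The algebra $\g$ is perfect, and $H^2(\g,\C)=0$. Indeed, by the
Hochschild--Serre theorem this group is computed by the $\fs$ invariant
cochains on $\fn_0\oplus\fn_1\oplus\fn_2$. The invariant $2$-cochains are
spanned by the $\omega_j$, which are coboundaries, and the $Z_i^*\wedge Z_j^*$,
whose differentials are linearly independent.

The algebra $\fs$ maps to the Weyl algebra of $W_j$ by symmetrized quadratic
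expressions $q_j(x)$, with $[q_j(x),w]=xw$. The images of the Casimir elements
satisfy
\begin{equation}\label{cas}
C_i=-\tfrac34\ \text{ for } W_i,\ i=1,2;\qquad
C_2+1=4(C_1+1)\ \text{ for } W_0 .
\end{equation}
To see this, let the Weyl algebras act on polynomials. In one variable the
lowest weights are $\frac12$ and $\frac32$, which gives the first relation. In
three variables, consider the $\fs$-module generated by the harmonic
polynomials of degree $n$. It has highest weight $2n$ for $\fs_2$ and lowest
weight $n+\frac32$ for $\fs_1$. So $C_2+1=(2n+1)^2$ and $C_1+1=(n+\frac12)^2$
on it, and these modules span all polynomials.

\begin{thm}\label{no}
There is a Hamiltonian action of $\g_\R$ on a convex open subset $M$ of the
standard symplectic space $\R^8$ which has no invariant quantization with
commutator $h\{\cdot,\cdot\}+O(h^2)$.
\end{thm}

\begin{proof}
We first construct the action. On the symplectic space $W_0^*$ regard
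$E_i,H_i,F_i$ as quadratic Hamiltonians, and put $c_i=H_i^2+4E_iF_i$. By
(\ref{cas}), $c_2=4c_1$.

A point of $W_0^*$ is a pair of vectors $a,b\in\fs_2$. Up to constant factors,
the two components of the moment map are the Gram matrix of $a,b$ and the
commutator $[a,b]$, and $c_1$ is the Gram determinant. Let $o$ be a point where
$a,b$ form a basis of a Borel subalgebra. Both components of the moment map are
nonzero at $o$, so we can choose the standard bases with $E_i(o)>0$. The Gram
matrix has rank one at $o$, and the map taking a pair to its Gram matrix is a
submersion there. Hence $c_1(o)=0$ and $dc_1(o)\ne0$.

Near $o$ put $u_i=\sqrt{2E_i}$, $v_i=H_i/u_i$ and $y=c_1$. Then
$\{v_i,u_i\}=1$, and the other brackets of these five functions vanish. Their
differentials are independent, so they can be completed to Darboux coordinates
by a function $\theta$ with $\theta(o)=0$.

The Hamiltonian flow of $c_1$ preserves $E_i,H_i,F_i$. It is complete, since it
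has the form $z\mapsto\exp(\theta X(z))z$, where $X(z)\in\fs_1$ is polynomial
in $z$. Using this flow, extend the inverse of the Darboux chart to a local
symplectomorphism $\Xi:B\times\R\to W_0^*$. Here $B$ is a small ball in the
coordinates $(u_1,v_1,u_2,v_2,y)$ centered at $o$. For $0<\epsilon<1$ the map
$$\Xi_\epsilon(u,v,y,\theta)=\Xi(u,v,\epsilon y,\theta/\epsilon)$$
is again a local symplectomorphism. It pulls the quadratic Hamiltonians back to
\begin{equation}\label{ham}
E_i=\frac{u_i^2}2,\qquad H_i=u_iv_i,\qquad
F_i=\frac{4^{i-1}\epsilon y}{2u_i^2}-\frac{v_i^2}2 .
\end{equation}
These formulas make sense also for $\epsilon=0$. They then give the standard
quadratic Hamiltonians on the planes $(u_i,v_i)$.

Let $M=B\times\R\times\R^2$, with Darboux coordinates $(s,\tau)$ on the last
factor. Put $\epsilon(s)=e^{-1/s}$ and $\chi(s)=e^{-1/\epsilon(s)^2}$ for
$s>0$, and $\epsilon(s)=\chi(s)=0$ for $s\le0$. Assign to $\fs$ the functions
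(\ref{ham}) with $\epsilon=\epsilon(s)$. Assign to $w\in W_0$ the function
$\chi(s)\,w\circ\Xi_{\epsilon(s)}$, and to $Z_0$ the function $\chi(s)^2$. These
functions, extended by zero to $s\le0$, are smooth on $M$. Indeed, by the form
of the flow, each derivative of $\Xi_\epsilon$ is $O(e^{N/\epsilon})$ on compact
sets, for some $N$.

For $i=1,2$ identify $W_i$ with the span of $u_i,v_i$, choosing $\omega_i$ to be
their Poisson bracket. Assign to $w\in W_i$ the function $\chi(-s)w$, and to
$Z_i$ the function $\chi(-s)^2$. None of our functions depends on $\tau$, so $s$
is a parameter in their Poisson brackets. Checking the regions $s>0$ and $s<0$
separately, we see that we have defined a homomorphism $x\mapsto x_M$ from
$\g_\R$ to the Poisson algebra of $M$. Put $\rho(x)=\{x_M,\cdot\}$.

Suppose that an invariant quantization exists. Since $M$ is symplectic and
contractible, every derivation of the deformed algebra has the form
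$h^{-1}[\hat x,\cdot]$, with $\hat x$ unique up to an element of $\C[[h]]$.
Since $H^2(\g,\C)=0$, we can choose a linear map $x\mapsto\hat x$ such that
$$[\hat x_1,\hat x_2]=h\,\widehat{[x_1,x_2]},\qquad x_1,x_2\in\g .$$
Modulo $h$, the difference $\hat x-x_M$ is a character of $\g$, and so it is
zero.

The product is bidifferential, so it restricts to the region $s>0$. There
$\hat Z_0$ is invertible. Let $\hat q(x)$, $x\in\fs$, be obtained from $q_0(x)$
by replacing each $w$ with $\hat w$ and multiplying by $\hat Z_0^{-1}$. Then
$$[\hat q(x),\hat w]=h\,\widehat{xw},\qquad
[\hat q(x_1),\hat q(x_2)]=h\,\hat q([x_1,x_2]),\qquad
\hat q(x)\equiv x_M\pmod h .$$
The difference $\eta(x)=\hat x-\hat q(x)$ commutes with $\hat Z_0$ and with all
$\hat w$, and hence with $\hat q(\fs)$. Therefore
$$[\eta(x_1),\eta(x_2)]=h\,\eta([x_1,x_2]).$$
If $\eta$ is divisible by $h^n$, the left side is divisible by $h^{2n+1}$.
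Since $\fs$ is perfect, $\eta$ is then divisible by $h^{2n}$. As $\eta$ is
divisible by $h$, we get $\eta=0$.

Let $\hat C_i=\hat H_i^2+2\hat E_i\hat F_i+2\hat F_i\hat E_i$, computed with the
deformed product. Since $\hat x=\hat q(x)$, the second relation in (\ref{cas})
gives
$$\hat C_2+h^2=4(\hat C_1+h^2)\qquad\text{for } s>0 .$$
The same argument, applied to $\fs_i$ and $W_i$, gives
$$\hat C_1=\hat C_2=-\tfrac34h^2\qquad\text{for } s<0 .$$
The coefficients of the series $\hat C_i$ are smooth functions on $M$, so both
relations hold at $s=0$. This gives $\frac14h^2=h^2$, a contradiction.
\end{proof}

\end{document}
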